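\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks
\title{Large derivatives do not imply stochastic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a real quartic polynomial whose critical orbit is summable with every exponent greater than one, and which is stochastically unstable under additive noise of nonzero mean. Hence the exponent one in Shen's stability theorem is optimal. For noise of mean zero, we determine the speed of the zero-noise limit for interval maps with large derivatives.
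\end{abstract}

\maketitle

\section{Introduction and motivation}

A chaotic interval map with a critical point can usually be turned into a map with a periodic sink by an arbitrarily small deterministic perturbation. Random perturbations are expected to behave better: noise that is strong enough to move the map into a periodic window should also be strong enough to throw orbits out of the sink. When the stationary measures converge to the absolutely continuous invariant probability (acip) as the noise vanishes, the map is called stochastically stable.

Existence and stability of the acip are known under different assumptions on the critical values $v$. Bruin, Rivera-Letelier, Shen and van Strien \cite{BRSS} proved existence under the \emph{large derivatives condition}
\begin{equation}\label{LD}
\lim_{n\to\infty}|Df^n(v)|=\infty ,
\end{equation}
which in the topologically exact case even gives superpolynomial mixing \cite{RS}. Answering questions from \cite{BLS} and \cite[Problem E.5]{BDV}, Shen \cite{Shen} proved stochastic stability, for noise with or without a bias, under the \emph{summability condition}
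\begin{equation}\label{SC}
\sum_{n\ge0}|Df^n(v)|^{-\alpha}<\infty
\end{equation}
with exponent $\alpha=1$. He points out that \eqref{LD} suffices for the deterministic part of his argument, while summability is needed to bind random orbits to critical ones. This leaves open whether \eqref{LD}, or at least \eqref{SC} with some $\alpha>1$, implies stochastic stability.

We settle this problem using the Markov chain
\begin{equation}\label{chain}
X_{n+1}=f(X_n)+\sigma\omega_{n+1},
\end{equation}
where the $\omega_n$ are bounded IID random variables with a density. Our results can be summarized as follows:
\begin{itemize}
\item there is a map $f(x)=x^4+a$ satisfying \eqref{SC} for every $\alpha>1$ such that, whenever $\EE\omega_n\neq0$, the stationary measures concentrate on a set of zero Lebesgue measure along a sequence $\sigma_k\to0$ (Theorem \ref{thm1});
\item if $\EE\omega_n=0$, then for every multimodal map with \eqref{LD} and a unique acip, the stationary densities converge in $L^1$ at speed $\sigma^{1/\ell-o(1)}$, where $\ell$ is the maximal critical order. The exponent is exact for unimodal maps (Theorem \ref{thm2}).
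\end{itemize}

Both proofs develop an idea of Tenaglia \cite{Ten}, who builds in turn on \cite{BlY}. He treats the contracting region as a hole of size $\delta$, and regards the excursion between two visits to it as a single step. The noise gives the mass leaving the hole a variation of order $\delta/\sigma$. Expansion during a gap time $k$ reduces this to $\delta/(\sigma\lambda^k)$, and when this ratio is small the sink has little effect on the stationary measure. We make the same comparison, but count the noise injected at \emph{every} moment of the gap. Measured at the critical value, the noise accumulated over a gap of length $p$ has
\[
\text{mean}\quad \sigma\,\EE\omega_1\sum_{i<p}\frac1{Df^i(v)}
\qquad\text{and spread of order}\quad
\sigma\Big(\sum_{i<p}\frac1{|Df^i(v)|^2}\Big)^{1/2}.
\]
If the first sum is much larger than the second, the mean can create a sink that the spread is too small to destroy. The main difficulty in Theorem \ref{thm1} is to make the signed sum diverge while the derivatives tend to infinity. For Theorem \ref{thm2} we prove a BV estimate at the scale of the spread, and apply it to a sequence of growing holes.

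Before \cite{Shen}, stability in the presence of critical points was proved under Misiurewicz or Benedicks--Carleson conditions \cite{KK,BeY,BV}. The recent extension to contracting Lorenz maps \cite{Ji} also assumes \eqref{SC} with $\alpha=1$. The unstable one-dimensional examples that we know from the literature rely on a periodic turning point of a piecewise expanding map \cite{BK}, or on a neutral fixed point \cite{AT}. Instability under deterministic perturbations, caused by nearby superattracting cycles, was studied in \cite{Thu}. Concerning rates, Lin \cite{Lin} predicted the exponent $1/2$ for quadratic Misiurewicz maps on heuristic and numerical grounds, and rigorous results for expanding and piecewise expanding maps are in \cite{GM}. We are not aware of an earlier proof of the exact exponent for maps with critical points.

\section{Statement of the results}

\subsection{Hypotheses and main results}
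Let $I$ be a compact interval and $f\colon I\to\operatorname{int}I$ a $C^1$ map with a finite nonempty critical set $\cC\subset\operatorname{int}I$.

\begin{hypothesis}\label{H1}
All periodic points of $f$ are hyperbolic repelling, and $f$ is $C^3$ outside $\cC$. Near each $c\in\cC$ we have $|\psi\circ f|=|\phi|^{\ell_c}$, where $\ell_c>1$ and $\phi,\psi$ are $C^3$ diffeomorphisms with $\phi(c)=\psi(f(c))=0$.
\end{hypothesis}

We put $\ell=\max_c\ell_c$.

\begin{hypothesis}\label{H2}
Every critical value satisfies \eqref{LD}, and $f$ has a unique acip $\mu=\rho\,dx$.
\end{hypothesis}

For unimodal maps uniqueness is automatic, by ergodicity of Lebesgue measure \cite{BL,SV}. The last assumption concerns the noise.

\begin{hypothesis}\label{H3}
The $\omega_n$ are IID with values in a compact interval $S\subset[-1,1]$ containing $0$. Their density $\vartheta$ is bounded, and bounded away from zero, on $S$.
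\end{hypothesis}

We write $\bar\omega=\EE\omega_1$. For small $\sigma$ the chain \eqref{chain} stays in $I$ and has at least one stationary probability measure. Every such measure is absolutely continuous. The following is our main result.

\begin{theorem}\label{thm1}
There are $a\in(-2^{1/3},-1)$ and an interval $I$ on which $f(x)=x^4+a$ has the following properties.
\begin{enumerate}
\item Hypotheses \ref{H1} and \ref{H2} hold, and \eqref{SC} holds for every $\alpha>1$. The closure $\cP$ of the critical orbit has zero Lebesgue measure.
\item For every noise satisfying Hypothesis \ref{H3} with $\bar\omega\ne0$, there is a sequence $\sigma_k\to0$ such that, for any stationary measures $\mu_{\sigma_k}$ of \eqref{chain}, every weak accumulation point of $(\mu_{\sigma_k})$ is supported on $\cP$.
\end{enumerate}
\end{theorem}

These perturbations belong to the class allowed in \cite{Shen}, so the theorem proved there is false for every exponent $\alpha>1$. Our construction uses the critical order, and we make no such claim for quadratic maps.

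\begin{theorem}\label{thm2}
Assume Hypotheses \ref{H1}--\ref{H3} and $\bar\omega=0$. For small $\sigma$ the chain \eqref{chain} has a unique stationary density $\rho_\sigma$. Moreover:
\begin{enumerate}
\item for every $\kappa<1/\ell$ we have $\|\rho_\sigma-\rho\|_{L^1}=O(\sigma^\kappa)$;
\item if the preimages of some critical point of order $\ell$ are dense in $I$, in particular if $f$ is unimodal, then
\[
\lim_{\sigma\to0}\frac{\log\|\rho_\sigma-\rho\|_{L^1}}{\log\sigma}=\frac1\ell .
\]
\end{enumerate}
\end{theorem}

\section{Applications: the role of the mean}

Applying both theorems to the same map gives a dichotomy.

\begin{corollary}
Under Hypothesis \ref{H3}, the map of Theorem \ref{thm1} is stochastically stable if and only if $\bar\omega=0$. In that case $\|\rho_\sigma-\rho\|_{L^1}=\sigma^{1/4+o(1)}$.
\end{corollary}

For example, among the densities $\vartheta(t)=(1+st)/2$ on $[-1,1]$, $|s|<1$, only the uniform one gives stability.

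Almost every non-regular logistic map is Collet--Eckmann \cite{AM}. Thus Theorem \ref{thm2} also proves the exponent predicted in \cite{Lin}, for typical parameters as well as Misiurewicz ones.

\begin{corollary}
Assume Hypothesis \ref{H3} and $\bar\omega=0$. For every Collet--Eckmann parameter $s<4$ of $x\mapsto sx(1-x)$, and hence for almost every $s\in(0,4)$ without an attracting cycle, $\|\rho_\sigma-\rho\|_{L^1}=\sigma^{1/2+o(1)}$.
\end{corollary}

\section{Preliminaries on interval maps}

We collect the known results that we use. Let $f$ satisfy Hypothesis \ref{H1} and \eqref{LD}. As usual, we extend $f$ to a larger interval with invariant boundary, adding no critical point and no non-repelling cycle. A \emph{pull-back} of an interval $T$ is a component of some $f^{-n}(T)$, and a \emph{lap} of $f^n$ is a maximal interval without critical points of $f^n$ in its interior. Let $\widetilde B(c,\delta)$ be the component of $f^{-1}(B(f(c),\delta))$ containing $c$.

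\begin{itemize}
\item[(F1)] (Ma\~n\'e; see \cite[Chapter III]{MS}.) For each neighbourhood $V$ of $\cC$ there are $C,\lambda>1$ such that $|Df^n(x)|\ge C^{-1}\lambda^n$ whenever $x,\dots,f^{n-1}(x)\notin V$.
\item[(F2)] (Koebe principle \cite[Theorem C]{SV}.) If $r$ is small and $f^n$ maps an interval diffeomorphically onto $B(x,r)$, then its distortion on the preimage of $B(x,r/2)$ is bounded by a constant depending only on $f$.
\item[(F3)] (Absence of wandering intervals \cite{MS,SV}.) The maximal length of a lap of $f^n$ tends to $0$.
\item[(F4)] (Backward contraction \cite[Theorem 1]{BRSS}.) For each $R>1$ and all small $\delta$, every pull-back of $\widetilde B(c,R\delta)$, $c\in\cC$, at distance at most $\delta$ from $f(\cC)$ has length less than $\delta$.
\item[(F5)] (\cite[Theorems 1 and 2]{BRSS}.) For each $\kappa<1/\ell$ there is $C$ such that $|f^{-n}(A)|\le C|A|^\kappa$ for all $n$ and all Borel sets $A$.
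\end{itemize}

We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ for $x\lesssim y\lesssim x$. The next two sections are independent, and each has its own notation.

\section{Proof of Theorem \ref{thm1}}

\subsection{Proof of item 1}
We select the parameter by nested intervals, in the tradition of \cite{Jo}. The return times follow a variant of the Fibonacci rule, whose dependence on the critical order was studied in \cite{KN}. In Lemmas \ref{bind} and \ref{step} and in the inductive construction, all implicit constants and smallness thresholds are absolute.

Let $f_a(x)=x^4+a$, $v_i=f_a^i(a)$ and $\lambda_i=Df_a^i(a)$. To a time $p\ge2$ we associate the following functions of $a$:
\begin{gather*}
e_p=v_{p-1}=f_a^p(0),\qquad D_p=\lambda_{p-1},\qquad K_p=\lambda_p=4e_p^3D_p,\\
z_p=|e_p/D_p|^{1/4},\qquad T_p=|e_p|/z_p,\qquad
W_p=\sum_{i<p-1}|\lambda_i/v_i|,\qquad \eps_p=z_p^4W_p,\\
A_p=\sum_{i<p}|\lambda_i|^{-1},\qquad Q_p=\sum_{i<p}\lambda_i^{-1},\qquad R_p=Q_p/A_p .
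\end{gather*}
Note that $|K_p|=4T_p^4$ and $|D_p|=T_pz_p^{-3}$. Near $0$ the map $f_a^p$ is close to $e_p+D_px^4$, which vanishes at $\pm z_p$ if $K_p<0$. We make this precise by a version of the binding argument of \cite{BC,Shen}.

\begin{lemma}\label{bind}
Suppose $v_0,\dots,v_{p-2}\neq0$. Let $x_0=a+h_0$ and $x_{i+1}=f_a(x_i)+h_{i+1}$, and put
\[
\Gamma_i=\prod_{l<i}(x_l^3+x_l^2v_l+x_lv_l^2+v_l^3).
\]
If $\eps=W_p\sum_{j<p}|h_j/\lambda_j|$ is small, then $\sum_{i<p-1}|x_i/v_i-1|\le4\eps$. Moreover, for $i<p$ both $\Gamma_i$ and $\prod_{l<i}4x_l^3$ equal $\lambda_i(1+O(\eps))$, and
\begin{equation}\label{duhamel}
x_i-v_i=\Gamma_i\sum_{j\le i}h_j/\Gamma_j .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Gamma_j/\lambda_j\in[1/2,2]$ for $j\le i$, where $i<p-1$. Identity \eqref{duhamel} follows from the recursion, and gives $\sum_{j\le i}|x_j/v_j-1|\le4\eps$. Hence both products of length $i+1$ equal $\lambda_{i+1}(1+O(\eps))$, and the induction continues.
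\end{proof}

We record two special cases. First take all $h_j=b-a$. If $\eps=|b-a|A_pW_p$ is small, then passing from $a$ to $b$ changes $v_i$ for $i<p-1$, and $\lambda_i$ for $i<p$, by factors $1+O(\eps)$. Also
\begin{equation}\label{param}
e_p(b)=e_p+(b-a)D_p\big(Q_p+O(\eps A_p)\big),
\end{equation}
with the right side evaluated at $a$.

Next apply the lemma up to time $q$, with $h_0=e_p^4$ and the other $h_j$ zero. If $K_q<0$, $|e_p|\le1.1z_q$ and $\eps_q$ is small, then
\begin{equation}\label{concat}
\begin{gathered}
v_{p+i}=v_i(1+O(\eps_q))\quad(i<q-1),\qquad
\lambda_{p+i}=K_p\lambda_i(1+O(\eps_q))\quad(i<q),\\
e_{p+q}=e_q\big(1-(e_p/z_q)^4+O(\eps_q)\big).
\end{gathered}
\end{equation}

Let $q<p$. We say that a compact parameter interval $\Omega$ has \emph{type $(p,q)$} if $v_0,\dots,v_{p-1}\ne0$ and $K_q<0$ on $\Omega$, and $|e_p|/z_q$ maps $\Omega$ onto $[0.9,1.1]$.

\begin{lemma}\label{step}
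Let $\Omega$ have type $(p,q)$, with $\eps_p,\eps_q,1/T_p,1/T_q$ small on $\Omega$.
\begin{enumerate}
\item[(a)] If $R_p\ge1/4$ on $\Omega$, then $T_p$ and $T_q$ vary by at most a factor $2$ on $\Omega$.
\item[(b)] Let $q'=q$; if $K_p<0$ we may also take $q'=p$. Then $\Omega$ contains an interval of type $(p+q,q')$ on which $K_{p+q}$ has any prescribed sign. On this interval
\begin{gather}
|K_{p+q}|\asymp(z_{q'}/z_q)^3\,T_q|K_p|,\qquad \eps_{p+q}\lesssim1/T_q,\label{Knew}\\
R_{p+q}\ge\min(R_p,R_q)-
\begin{cases}C\eps_q/K_p&\text{if }K_p>0,\\ C/|K_p|&\text{if }K_p<0.\end{cases}\label{Rnew}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $a\in\Omega$. For $|b-a|\le8z_p^4/A_p$, the quantities $e_q,D_q,D_p$ change by factors $1+O(\eps_p)$. At the two ends of this range \eqref{param} gives $|e_p(b)-e_p(a)|\ge|e_p(a)|$, so the ends are not in $\Omega$. Thus $\Omega$ lies in this range, and the claim follows from $T_p^4=|e_p^3D_p|$ and $T_q^4=|e_q^3D_q|$.

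(b) We have $z_{q'}\le z_q$, so $|e_q|/z_{q'}\ge T_q$ is large. By \eqref{concat}, the continuous function $e_{p+q}/z_{q'}$ takes values above $2$ and below $-2$ on $\Omega$, while $D_{p+q}$ has constant sign. Choose a subinterval that it maps onto $[0.9,1.1]$ or $[-1.1,-0.9]$, according to the sign required.

On this subinterval $|K_{p+q}|\asymp z_{q'}^3|K_pD_q|$, which is the first estimate. Further,
\[
W_{p+q}\le W_p+z_p^{-4}+2|K_p|W_q\le2z_p^{-4}\asymp|K_p|z_q^{-4},
\qquad z_{p+q}^4\lesssim z_q/|K_pD_q| .
\]
Multiplying gives the second estimate.

Finally, write $A_{p+q}=A_p+A'$ and $Q_{p+q}=Q_p+Q'$. By \eqref{concat}, $A'\le2A_q/|K_p|\le2A_{p+q}/|K_p|$. We always have $Q'\ge-A'$, and $Q'\ge(R_q-C\eps_q)A'$ when $K_p>0$. This proves \eqref{Rnew}.
\end{proof}

\begin{lemma}\label{start}
For every small $\delta>0$ there is an interval $\Omega\subset(-2^{1/3},-1)$ of some type $(p,q)$ on which $K_p<0$, $R_p,R_q\ge2/5$ and $\eps_p,\eps_q,1/T_p,1/T_q\le\delta$.
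\end{lemma}

\begin{proof}
Let $a_*=-2^{1/3}$ and $\psi_a(x)=(x-a)^{1/4}$, and let $\beta(a)$ be the positive fixed point of $f_a$. For $a<-1$ and $0\le x<\beta(a)$ we have $\psi_a(x)>1$ and $\psi_a^j(x)\uparrow\beta(a)$. Also $\beta(a_*)=|a_*|$, and $\beta(a)>|a|$ for $a_*<a<-1$.

Fix $j\geq1$ such that $y(a)=(|a|-\psi_a^j(0))^{1/4}$ lies in $(0,\delta)$ for $a$ near $a_*$. The orbit of $y(a)$ first hits $0$ at time $j+1$. The function $f_a(a)-\psi_a^{q-2}(y(a))$ is positive at $a_*$, and is negative at any fixed nearby $a>a_*$ once $q$ is large. So it has zeros $a_q\to a_*$.

At $a_q$ we have $v_0<-1$, $v_1,\dots,v_{q-2}>1$ and $e_q=y(a_q)$. Therefore
\[
K_q<0,\quad |D_q|\ge4^{q-1},\quad W_q\le|D_q|/3,\quad \eps_q\le\delta/3,\quad Q_q\ge2/3,\quad A_q\le4/3 .
\]
Put $p=q+j+1$, so that $e_p(a_q)=0$, and let $q\to\infty$. Then $z_q\to0$ and $T_q\to\infty$. With constants depending on $j$, we have $W_p\asymp|D_q|$ and $|\lambda_i|\asymp|D_q|$ for $q\le i<p$. In particular $A_p-A_q\to0$.

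On the range $|b-a_q|\le4z_q/|D_p|$, formula \eqref{param} applies with $\eps=O(z_q)$. It shows that $e_p/z_q$ covers $[-2,2]$. So this range contains an interval $\Omega$ of type $(p,q)$ with $K_p<0$. On $\Omega$ we have $\eps_p=O(z_q)$, $T_p^4\asymp z_q^3|D_q|=T_q$ and $R_p,R_q\ge1/2-o(1)$. Lastly, $\Omega$ lies to the right of $a_*$, because $e_q(b)>1$ for $b\le a_*$.
\end{proof}

\subsubsection*{The construction}
Put $\gamma=0.36$. What matters is that $3\gamma>1$ and $8\gamma/3<1$. Fix a large $k_0$, and let $\Omega_{k_0}$, of type $(p_{k_0},p_{k_0-1})$, be given by Lemma \ref{start} with $\delta=1/k_0$.

Round $k\ge k_0$ starts with an interval $\Omega_k$ of type $(p_k,p_{k-1})$ on which $K_{p_k}<0$. Let $t_k$ be one value of $T_{p_k}$ on $\Omega_k$, and let $t_{k_0-1}$ be one value of $T_{p_{k_0-1}}$ on $\Omega_{k_0}$. Define
\[
\Sigma_k=\sum_{j=k_0}^k\frac1{t_jt_{j-1}},\qquad
\tau_k=\begin{cases}k^\gamma&\text{if }\Sigma_k<\log^2k,\\ k&\text{otherwise},\end{cases}
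\]
and let $r_k$ be the least $r\ge1$ with $t_k^{r+1}t_{k-1}\ge\tau_k^4$.

Apply Lemma \ref{step}(b) with $q'=p_k$ to obtain type $(m_k,p_k)$, where $m_k=p_k+p_{k-1}$ and $K_{m_k}>0$. Apply it $r_k$ more times with $q=q'=p_k$, prescribing the positive sign each time except the last, when we prescribe the negative sign. We obtain $\Omega_{k+1}\subset\Omega_k$ of type $(p_{k+1},p_k)$, where $p_{k+1}=m_k+r_kp_k$.

To justify these steps we check by induction that
\begin{equation}\label{ind}
t_k,t_{k-1}\gtrsim k^\gamma,\qquad\text{and}\qquad
\eps_p\lesssim k^{-\gamma},\quad R_p\ge1/4\quad\text{for all times $p$ used in round $k$.}
\end{equation}
The first bound gives $r_k\le12$ if $k_0$ is large. Since $z_{p_k}/z_{p_{k-1}}\asymp1/t_k$, Lemma \ref{step}(a) and \eqref{Knew} give successively
\begin{equation}\label{Ks}
|K_{m_k+jp_k}|\asymp t_k^{j+1}t_{k-1}\quad(0\le j\le r_k),
\qquad t_{k+1}^4\asymp t_k^{r_k+1}t_{k-1}.
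\end{equation}
Thus every new $T_p$ is large, and $t_{k+1}\gtrsim\tau_k\ge k^\gamma$ with an absolute constant. The bound on the new $\eps_p$ follows from \eqref{Knew}. By \eqref{Rnew}, the least of the ratios $R_p$ decreases in round $k$ by $O(k^{-4\gamma}+k^{-3\gamma})$. For large $k_0$ these losses sum to less than $2/5-1/4$. This proves \eqref{ind}.

From now on we fix $a\in\bigcap_k\Omega_k$, write $f=f_a$, and allow constants to depend on the construction.

\subsubsection*{Derivatives along the critical orbit}
By \eqref{Ks} and the minimality of $r_k$,
\[
t_{k+1}^4\lesssim\max(t_k^2t_{k-1},\ t_k\tau_k^4).
\]
Hence, if $\tau_k\le k^s$ for all large $k$, induction gives $t_k=O(k^{4s/3})$. In particular
\begin{equation}\label{tupper}
t_k=O(k^{4/3}).
\end{equation}
If $\Sigma_k<\log^2k$ held for all large $k$, we could take $s=\gamma$. Then $t_kt_{k-1}=O(k^{0.96})$ and $\Sigma_k\gtrsim k^{0.04}$, a contradiction. So $\Sigma_k\ge\log^2k$ infinitely often. By \eqref{concat} we have $A_{p_{k+1}}\ge A_{p_k}(1+1/(2K_{m_k}))$, and therefore
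\begin{equation}\label{Alarge}
\log A_{p_k}\gtrsim\log^2k\qquad\text{for infinitely many }k.
\end{equation}

On the other hand, $\Sigma_k\ge\log^2k$ forces $t_{k+1}\gtrsim k$, and so $\Sigma_{k+1}-\Sigma_k\lesssim k^{-1-\gamma}$. It follows that $\Sigma_k\le\log^2k+C$ for all $k$. Let $\alpha>1$. Summing over dyadic ranges of $k$,
\[
\sum_k(t_kt_{k-1})^{-\alpha}\lesssim\sum_kk^{-2\gamma(\alpha-1)}(\Sigma_k-\Sigma_{k-1})<\infty .
\]
Since also $|K_{p_k}|\gtrsim k^{4\gamma}$, the sum of $|K_p|^{-\alpha}$ over all steps $p\to p+q$ of the construction is finite. By \eqref{concat}, each step multiplies $\sum_{i<p}|\lambda_i|^{-\alpha}$ by at most $1+2^\alpha|K_p|^{-\alpha}$. This proves \eqref{SC} for every $\alpha>1$, and hence \eqref{LD}.

\subsubsection*{The remaining properties}
Put $\beta=\beta(a)$ and $I=[-\beta',\beta']$ with $|a|<\beta'<\beta$. Then $f(I)\subset\operatorname{int}I$. The only critical point is not periodic, and it is recurrent because $e_{p_k}\to0$. So it is not attracted to a cycle, and all real cycles are repelling. Thus Hypotheses \ref{H1} and \ref{H2} hold.

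Let $\mathsf w_k$ be the word formed by the signs of $v_0,\dots,v_{p_k-2}$. By \eqref{concat} and induction on the steps, for each $k$ the sign sequence of $(v_i)$ is a concatenation of copies of $\mathsf w_k$ and $\mathsf w_{k-1}$, each followed by one letter. Hence $\mathsf w_{k-1}$ occurs with bounded gaps. By (F3), the point $a$ is uniformly recurrent, so $\cP$ is a minimal set. Minimal sets of smooth interval maps with non-flat critical points have zero Lebesgue measure \cite{Var,SV}. This proves item 1. \qed

\subsection{Proof of item 2}
Constants may now depend on the noise. Let $k\to\infty$ along the integers in \eqref{Alarge}. Take $p=p_k$ if $\bar\omega>0$ and $p=m_k$ if $\bar\omega<0$, so that $K_p\bar\omega<0$. By \eqref{param} and \eqref{ind} there is a parameter $b$ with
\[
f_b^p(0)=0,\qquad b-a=-\frac{e_p}{D_pQ_p}\,(1+O(\eps_p)).
\]
The number $b-a$ has the sign of $\bar\omega$. We define the noise amplitude and the hole by
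\[
\sigma=\sigma_k=\frac{b-a}{\bar\omega}\asymp\frac{z_p^4}{A_p},\qquad
H=[-\eta,\eta],\qquad \eta=(10|D_p|)^{-1/3}=z_p(10T_p)^{-1/3}.
\]
Both $\sigma$ and $\eta$ tend to $0$. By \eqref{Ks} and \eqref{tupper}, $T_p$ is bounded by a power of $k$. Also $z_{p_k}\asymp z_{p_{k-1}}/t_k$, $z_{m_k}\asymp z_{p_k}/T_{m_k}$ and $A_p\lesssim p\lesssim14^k$. Together with \eqref{Alarge}, this gives for large $k$
\begin{equation}\label{scales}
\log\frac1\sigma+\log\frac1\eta=O(k\log k),\qquad
\frac{\eta^4}\sigma\asymp A_pT_p^{-4/3}\ge k^{3}.
\end{equation}

\begin{lemma}\label{trap}
Let $X_0\in H$ and let $k$ be large. Then $X_0,\dots,X_{p-1}$ lie within $o(1)$ of $\cP$, uniformly in $X_0$ and in the noise realization. Moreover $\PP(X_p\notin H)\le e^{-k^5}$.
\end{lemma}

\begin{proof}
We have $W_p(\eta^4+\sigma A_p)\lesssim\eps_p\to0$. So Lemma \ref{bind} applies to $x_i=X_{i+1}$ for every realization, and gives the first claim.

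Now write $X_{n+1}=f_b(X_n)+\sigma(\omega_{n+1}-\bar\omega)$. We apply Lemma \ref{bind} at the parameter $b$, where $W_p$ and the $\lambda_j$, $j<p$, differ from their values at $a$ by factors $1+o(1)$. Since $e_p(b)=0$,
\[
X_p=\Gamma_{p-1}\Big(X_0^4+\sigma\sum_{j<p}\frac{\omega_{j+1}-\bar\omega}{\Gamma_j}\Big),
\qquad \frac12\le\frac{\Gamma_j}{\lambda_j(a)}\le2 .
\]
As $\Gamma_j$ depends only on $X_0,\omega_1,\dots,\omega_j$, the partial sums form a martingale. Its increments are bounded by $4/|\lambda_j|$, and $\sum_j\lambda_j^{-2}<\infty$ by item 1. By Azuma's inequality and \eqref{scales}, the sum exceeds $\eta^4/\sigma$ in absolute value with probability at most $2e^{-k^6/C}$. Otherwise $|X_p|\le4|D_p|\eta^4<\eta$.
\end{proof}

It remains to deal with orbits that do not find the hole. Put $M=k^2$. Let $E$ be the set of $x\in I$ from which some noise values in $S$ lead to $X_n=0$ for some $1\le n\le M$. Fix $\delta>0$ with $2\delta<\beta-\beta'$, and let
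\[
U=\{x\in I:\dist(x,\cP)>2\delta\}.
\]

\begin{lemma}\label{dich}
If $X_0\in E$, the chain visits $H$ at some time $1\le n\le M$ with probability at least $e^{-Ck^4}$. If $X_0\notin E$, at most $C_\delta\,k\log k$ of the points $X_1,\dots,X_M$ lie in $U$.
\end{lemma}

\begin{proof}
Let $L=1+\sup_I|f'|$. If some noise values lead to $X_n=0$, then changing each of them by at most $\eta L^{-M}$ keeps $X_n$ in $H$. By Hypothesis \ref{H3}, such realizations have probability at least $(\eta L^{-M}/C)^M$. The first claim follows from \eqref{scales}.

Let $X_0\notin E$. For $1\le n\le M$, the possible values of $X_n$ form an interval $J_n\not\ni0$. Since $0\in S$, we have $f(J_n)\subset J_{n+1}$. Consider $f$ on $[-\beta,\beta]$. Then $J_1$ lies in a lap $V_n$ of $f^n$ for each $1\le n\le M$. These laps decrease with $n$, and $|V_M|\ge|J_1|\asymp\sigma$. The endpoints of $f^n(V_n)$ belong to $\cP\cup\{\beta\}$.

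Using (F3), choose $N$ such that all laps of $f^N$ are shorter than $\delta'$, where $\delta'$ is small compared with $\delta$. Suppose that $1\le n\le M-N$ and $X_{n+1}\in U$. The intervals $J_{n+1}$ and $f^n(V_{n+N})$ intersect, and each lies in a lap of $f^N$. Hence
\[
f^n(V_{n+N})\subset B(X_{n+1},2\delta'),\qquad f^n(V_n)\supset B(X_{n+1},2\delta).
\]
By (F2), $|V_{n+N}|\le|V_n|/2$ if $\delta'$ is small enough. So each residue class modulo $N$ contains $O(\log(1/\sigma))$ such $n$, and we conclude by \eqref{scales}.
\end{proof}

Let $(X_n)_{n\in\mathbb Z}$ be the stationary chain with marginal $\mu_{\sigma_k}$, and put
\[
F_n=\{X_j\in H\text{ for some }n-p<j\le n\}.
\]
On $F_n\setminus F_{n+1}$ we have $X_{n+1-p}\in H$ and $X_{n+1}\notin H$. By Lemma \ref{trap} this event has probability at most $e^{-k^5}$, and by stationarity so does $F_{n+1}\setminus F_n$. Thus $\mathbf 1_{F_n}$ is constant for $0\le n\le M$, outside an event of probability $2Me^{-k^5}$. The Markov property and Lemma \ref{dich} then give
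\[
\PP(F_0^c\cap\{X_0\in E\})\,e^{-Ck^4}\le2Me^{-k^5}.
\]
So with probability $1-o(1)$, either all of $F_0,\dots,F_M$ occur, or $X_0\notin E$. In the first case none of $X_1,\dots,X_M$ lies in $U$, by Lemma \ref{trap}. In the second case Lemma \ref{dich} applies. Therefore
\[
\mu_{\sigma_k}(U)=\frac1M\,\EE\,\#\{1\le n\le M:X_n\in U\}\le o(1)+\frac{C_\delta\,k\log k}{k^2}\longrightarrow0 .
\]
Since $\delta$ is arbitrarily small, item 2 follows. \qed

\section{Proof of Theorem \ref{thm2}}

We rescale so that $|I|=1$. Let $\cL$ be the transfer operator of $f$, and let $P=P_\sigma$ be the operator by which \eqref{chain} acts on measures and densities. Thus $P\varphi$ is the convolution of $\cL\varphi$ with the law of $\sigma\omega_1$. We write $\|\cdot\|$ for the $L^1$ norm and for the total variation norm of a measure. Let $U_J$ be the uniform probability density on an interval $J$. The main estimate is the following.

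\begin{proposition}\label{growth}
For each $\eps>0$ there is $r_*>0$ such that the following holds for all small $\sigma$. For every $x\in I$ there are $n\le\sigma^{-\eps}$ and an interval $J\subset I$ with $|J|\ge r_*$ such that $P^n\delta_x\ge4\sigma^\eps U_J$.
\end{proposition}

We first deduce the theorem and then prove the proposition. Put
\[
d(x)=\dist(x,\cC),\qquad \Delta(x)=\min_{c\in\cC}|x-c|^{\ell_c}.
\]
Non-flatness gives $\Delta\asymp d\,|f'|$ and $|f''|\lesssim|f'|/d$. Along an orbit $y_i=f^i(y)$ we write
\[
D_i=|Df^i(y)|,\qquad d_i=d(y_i),\qquad \Delta_i=\Delta(y_i),\qquad w_i=D_i/d_i .
\]
Let $\ell_i$ be the order of a critical point realizing the minimum in $\Delta_i$. Then $d_i\le\Delta_i^{1/\ell_i}\lesssim d_i$.

\subsection{Proof of item 1}

\begin{lemma}\label{consist}
For $0<\kappa<1/\ell$ and $n\ge1$ we have $\|P^nU_I-\cL^nU_I\|\lesssim n^3\sigma^\kappa$.
\end{lemma}

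\begin{proof}
Let $\varphi=\cL^nU_I$. Let $r(x)$ be the distance from $x$ to $\bigcup_{0\le j\le n}f^j(\cC\cup\partial I)$, a set of $O(n)$ points. If $f^n(y)=x$ and $r(x)>0$, the pull-backs of $B(x,r(x))$ along the orbit of $y$ miss $\cC\cup\partial I$. So (F2) gives $d_i\gtrsim r(x)D_i/D_n$ for $i<n$. The logarithmic derivative of $1/D_n$ with respect to $x$ is $O(\sum_{i<n}w_i/D_n)$. Hence $|\varphi'|\lesssim n\varphi/r$.

By (F5), $\int_{\{r\le s\}}\varphi\lesssim ns^\kappa$. Summing over dyadic values of $s$,
\[
\|\varphi(\cdot+t)-\varphi\|\le2\int_{\{r\le3|t|\}}\varphi+|t|\int_{\{r>|t|\}}|\varphi'|\lesssim n^2|t|^\kappa .
\]
Thus $\|(P-\cL)\cL^{n-1}U_I\|\lesssim n^2\sigma^\kappa$, and the lemma follows by telescoping.
\end{proof}

Fix a small $\eps>0$ and put $M_N=\frac1N\sum_{i<N}P^i$. The set $\cK=\{U_J:J\subset I,\ |J|\ge r_*\}$ is compact in $L^1$. For $U\in\cK$ the densities $\cL^iU$ are uniformly integrable by (F5). By the Kakutani--Yosida mean ergodic theorem and Hypothesis \ref{H2}, their Ces\`aro averages converge to $\rho$, uniformly on $\cK$. Also $P_\sigma\to\cL$ strongly on $L^1$. So there is $m$ such that $\|M_mU-\rho\|\le1/4$ for all $U\in\cK$ and all small $\sigma$.

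Let $N\ge\sigma^{-\eps}$. For small $\sigma$ we get
\[
\|M_NU-M_N\rho\|\le\|M_N(U-M_mU)\|+\tfrac14\le 2m/N+\tfrac14\le\tfrac12 .
\]
Hence any two of the densities $M_NU$ share mass at least $1/2$. By Proposition \ref{growth}, each $M_{2N}\delta_x$ dominates $2\sigma^\eps M_NU$ for some $U\in\cK$. Doeblin's argument now gives
\begin{equation}\label{doeblin}
\|M_{2N}\nu\|\le(1-\sigma^\eps)\|\nu\|
\end{equation}
for every signed measure $\nu$ of total mass zero. In particular the stationary measure is unique.

Take $N=\lceil(\sigma/2)^{-\eps}\rceil$ and $j=\lceil\sigma^{-2\eps}\rceil$. Expand $M_{2N}^j=\sum_{i\le2Nj}\pi_iP^i$ as a convex combination. For every $\sigma'\in[\sigma/2,\sigma]$, inequality \eqref{doeblin} and Lemma \ref{consist} at amplitude $\sigma'$ give
\[
\Big\|\rho_{\sigma'}-\sum_i\pi_i\cL^iU_I\Big\|\lesssim\sigma+(Nj)^3\sigma^\kappa\lesssim\sigma^{\kappa-9\eps}.
\]
The sum on the left does not depend on $\sigma'$, so $\|\rho_\sigma-\rho_{\sigma'}\|\lesssim\sigma^{\kappa-9\eps}$. Summing over dyadic scales, $\rho_\sigma$ converges in $L^1$ at this rate. Since $P_\sigma\to\cL$ strongly, the limit is fixed by $\cL$, and so equals $\rho$. As $\eps$ and $\kappa<1/\ell$ are arbitrary, item 1 follows. \qed

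\subsection{Proof of item 2}
Let $c$ be a critical point of order $\ell$ with dense preimages. For unimodal maps density follows from (F3). Choose finitely many preimages of $c$ so that the middle half of each interval of length $r_*$ contains one. By \eqref{LD}, no critical point is mapped to $\cC$ by an iterate, so the corresponding iterates are local diffeomorphisms at these preimages.

Hence there is a neighbourhood $V$ of $c$ with the following property. For small $\sigma$ and each $U\in\cK$, we have $P^iU\gtrsim1$ on $V$ for some bounded $i$. With $N=\lceil\sigma^{-\eps}\rceil$, Proposition \ref{growth} then gives $\rho_\sigma=M_{2N}\rho_\sigma\gtrsim\sigma^{2\eps}$ on $V$.

Taking $\sigma=r^{2\ell}$ and using item 1, we obtain $\mu(B(c,r))\gtrsim r^{1+4\ell\eps}$ for every small $\eps$. By invariance, $\mu(B(f(c),t))\ge t^{1/\ell+o(1)}$ as $t\to0$. On the other hand, item 1 and (F5) give, for every $\kappa<1/\ell$,
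\[
\rho_\sigma(x)\lesssim\frac1\sigma\int_{B(x,\sigma)}\cL\rho_\sigma\lesssim\sigma^{\kappa-1}.
\]
Comparing the two measures on $B(f(c),\sigma^{1+\eps})$, we find
\[
\|\rho_\sigma-\rho\|\ge\sigma^{(1+\eps)/\ell+o(1)}-C\sigma^{\kappa+\eps}.
\]
The first term dominates when $\kappa$ is close to $1/\ell$. Letting $\eps\to0$ proves item 2. \qed

\subsection{Proof of Proposition \ref{growth}}
We start with the BV estimate over a gap time. It is the only place where $\bar\omega=0$ is used. The device of splitting off a smooth part of the noise and integrating by parts is known from limit theorems in total variation; see \cite{BaC}. For $y\in I$ and $r>0$ put
\[
s_i^2=r^2+\sigma^2\sum_{j=1}^iD_j^{-2}.
\]

\begin{lemma}\label{BVgap}
There are $\theta_0>0$ and $C_0\ge1$, depending only on $f$ and $\vartheta$, with the following property. Suppose that $B(y,r)\subset I$ and $\sum_{i<n}s_iw_i\le\theta_0$. Then $P^nU_{B(y,r)}\ge C_0^{-1}U_J$ for some interval $J\subset B(y_n,C_0s_nD_n)$ with $|J|\ge s_nD_n/C_0$.
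\end{lemma}

\begin{proof}
Start the chain at $X_0=y+r\omega_0$, whose density is at most a constant times $U_{B(y,r)}$. Put $Z_i=(X_i-y_i)/Df^i(y)$, $b_0=r$, and $b_j=\sigma/Df^j(y)$ for $j\ge1$. Then $s_i^2=\sum_{j\le i}b_j^2$ and
\[
Z_0=b_0\omega_0,\qquad Z_{i+1}=F_i(Z_i)+b_{i+1}\omega_{i+1},
\]
where $F_i(0)=0$, $F_i'(0)=1$, and $|F_i''(z)|\lesssim w_i$ for $w_i|z|\le1/2$. Define
\[
Y_i=\sum_{l<i}w_l|Z_l|,\qquad \Gamma_i=\prod_{l<i}\frac{F_l(Z_l)}{Z_l},\qquad \Pi_i=\prod_{l<i}F_l'(Z_l).
\]
These depend only on $\omega_0,\dots,\omega_{i-1}$. Fix $\theta_1\in(0,1/4)$ so small that $\Gamma_i,\Pi_i\in[1/2,2]$ on the event $G_i=\{Y_i\le2\theta_1\}$. On $G_i$ we have
\[
Z_i=\Gamma_i\sum_{j\le i}\mathbf 1_{G_j}b_j\omega_j/\Gamma_j .
\]
The terms of this sum are orthogonal because $\bar\omega=0$. Hence
\begin{equation}\label{moment}
\EE[Z_i^2\mathbf 1_{G_i}]\le16s_i^2,\qquad
\PP(Y_n>\theta_1)\le\frac1{\theta_1}\sum_{i<n}w_i\,\EE[|Z_i|\mathbf 1_{G_i}]\le\frac{4\theta_0}{\theta_1}.
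\end{equation}

Choose $\alpha\in(0,1)$ and a smooth probability density $\psi$, the square of a bump function, with $\vartheta\ge\alpha\psi$. We realize the noise as IID pairs $(\omega_j,\iota_j)$, where $\iota_j\in\{0,1\}$, $\PP(\iota_j=1)=\alpha$, and $\omega_j$ has density $\psi$ given $\iota_j=1$. The variables $\zeta_j=\iota_j(\psi'/\psi)(\omega_j)$ are centred and square integrable.

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,\theta_1]$ and to $0$ on $[2\theta_1,\infty)$. Define a weight $\Theta\in[0,1]$ and a measure $g$ by
\[
\Theta=\frac{\chi(Y_n)\Pi_n}{2s_n^2}\sum_{j\le n}\iota_jb_j^2,\qquad
\int\phi\,dg=\EE[\Theta\,\phi(Z_n)].
\]
The law of $Z_n$ dominates $g$. Take $\theta_0=\alpha\theta_1/8$. By \eqref{moment}, $g$ has mass at least $\alpha/8$ and second moment at most $16s_n^2$.

Write $\partial_j=\partial/\partial\omega_j$. On $G_n$ we have $\partial_jZ_i=b_j\Pi_i/\Pi_j$ for $j\le i\le n$, and $\Pi_j$ does not depend on $\omega_j$. Integrating by parts in $\omega_j$ on $\{\iota_j=1\}$, we get for $\phi\in C^1$
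\begin{align*}
2s_n^2\int\phi'\,dg
&=\sum_j\EE\big[\iota_jb_j\Pi_j\,\chi(Y_n)\,\partial_j(\phi(Z_n))\big]\\
&=-\EE\Big[\phi(Z_n)\Big(\chi(Y_n)\sum_j\mathbf 1_{G_j}b_j\Pi_j\zeta_j
+\sum_j\iota_jb_j\Pi_j\,\partial_j(\chi(Y_n))\Big)\Big].
\end{align*}
The first inner sum has orthogonal terms, so its $L^2$ norm is $O(s_n)$. The second is at most a constant times
\[
\sum_jb_j^2\sum_{j\le i<n}w_i=\sum_{i<n}w_is_i^2\le\theta_0s_n .
\]
So $g$ has a density, also denoted $g$, with total variation $\Var(g)\lesssim1/s_n$.

For a suitable constant $C$, the mass of $g$ in $[-Cs_n,Cs_n]$ is at least $\alpha/16$. Divide this interval into $m$ equal pieces $J'$. For a large constant $m$,
\[
\sum_{J'}|J'|\inf_{J'}g\ge\frac\alpha{16}-\frac{2Cs_n}m\Var(g)\ge\frac\alpha{32}.
\]
Thus $g\gtrsim1/s_n$ on one piece. Its image under $z\mapsto y_n+Df^n(y)z$ is the required $J$.
\end{proof}

The holes we use are the sets $\{\Delta\le\eta\}$. The next lemma describes the expansion between visits to them. Estimates like (a) are a standard consequence of backward contraction; compare \cite{BRSS,LS,Shen}. We say that time $i$ has \emph{level} $k$ if $2^{-k-1}<\Delta_i\le2^{-k}$. For $0<r\le d(y)$ we put
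\[
\Phi(y,r)=\Delta(y)\,(r/d(y))^{2\ell}.
\]

\begin{lemma}\label{det}
\begin{enumerate}
\item[(a)] There are $\delta_1>0$ and $\Lambda\colon(0,\delta_1]\to[1,\infty)$, with $\Lambda(\delta)\to\infty$ as $\delta\to0$, such that the following holds. If $i<j$, $\Delta_i>0$, $\delta\le\delta_1$, $\Delta_i,\Delta_j\le\delta$, and $\Delta_l>\delta$ for $i<l<j$, then
\[
D_j\ge\Lambda(\delta)\,w_i\,(\Delta_i/\delta)\,\delta^{1/\ell_j}.
\]
\item[(b)] Let $0<t\le1$. For any orbit segment missing $\cC$ and any positive nondecreasing $s_i$, the numbers $u_i=s_iw_i$ satisfy
\[
\sum_iu_i^t\le C_t\sum_k\max\{u_i^t: i\text{ has level }k\},
\]
where $k$ runs over the levels that occur.
\item[(c)] Let $K\ge1$, let $\Phi=\Phi(y,r)$ be small depending on $K$, and put $\eta=K\Phi$. If $n$ is the first positive time with $\Delta_n\le\eta$, then $rD_n\ge\eta^{1/\ell_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
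(a) Let $c$ realize $\Delta_j$, and fix a large $R$. Let $T_l\ni y_l$ be the pull-backs of $T_j=B(c,R\delta^{1/\ell_c})$. Let $C_1$ be a large constant depending only on $f$, and let $\delta$ be small depending on $R$. If some $T_l$ with $i<l<j$ contained a critical point, (F4) would give $|T_{l+1}|<\delta/C_1$, and so $\Delta_l\le\delta$. Hence $T_{i+1}$ is mapped diffeomorphically onto $T_j$.

Since $y_{i+1}$ is within $C_1\delta$ of $f(\cC)$, (F4) also gives $|T_{i+1}|<C_1\delta$. By (F2), $D_j/D_{i+1}\gtrsim R\delta^{1/\ell_c-1}$. Finally $D_{i+1}\asymp w_i\Delta_i$, and $R$ is arbitrary.

(b) Choose $k_1$ such that $2^{-k_1}\le\delta_1$ and
\[
\big(2/\Lambda(2^{-k})\big)^t\sum_{m\ge0}2^{-mt/\ell}\le\tfrac12\qquad\text{for }k\ge k_1.
\]
Call a time \emph{deep} if its level is at least $k_1$. By (F1), a maximal run of other times contributes $O(u_j^t)$, where $j$ is the deep time that follows the run, or the last time of the segment. So it suffices to bound the sum over deep times.

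For a deep time $i$ of level $k$, let $\pi(i)$ be the next time in the segment of level at least $k$, if there is one. If $\pi(i)$ has level $k+m$, then (a) with $\delta=2^{-k}$ gives
\[
u_{\pi(i)}\ge\tfrac12\Lambda(2^{-k})\,2^{m/\ell}u_i .
\]
Each time has at most one $\pi$-preimage of each level. So the times at which $\pi$ is defined contribute at most half of the sum over deep times. The remaining deep times have distinct levels, and (b) follows.

(c) Let $u=r/d_0\le1$. If $\Delta_0\le\eta$, then $u\ge1/K$ and $\Delta_0\ge\eta/K$. In this case (a) gives $rD_n\ge\Lambda(\eta)K^{-2}\eta^{1/\ell_n}$, which suffices.

Suppose that $\Delta_0>\eta$, and put $H_i=D_i\max(\Delta_i,\eta)^{1/\ell-1/\ell_i}$. Let $i_0\ge0$ be the first time with $\Delta_{i_0}\le\delta_1$. Starting from $i_0$, pass repeatedly from $i$ to the next time $j$ with $\Delta_j\le\Delta_i$, until $n$ is reached. At each passage, (a) with $\delta=\Delta_i$ gives $H_j\ge\Lambda(\Delta_i)H_i$.

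We have $rH_0\asymp u\Delta_0^{1/\ell}=\Phi^{1/\ell}/u$. If $i_0=0$, it follows that $rH_n\gtrsim\Lambda(\Delta_0)\Phi^{1/\ell}/u$. If $i_0>0$, then (F1) gives $H_{i_0}\gtrsim1\asymp H_0$, so $rH_n\gtrsim\Phi^{1/\ell}/u$. When $\Phi$ is small, either $u$ or $\Delta_0$ is small. In both cases $rH_n\ge\eta^{1/\ell}$, which is the claim.
\end{proof}

We now combine the two lemmas. Call $(y,r)$ \emph{admissible} if $B(y,r)\subset I$ and $0<r\le\theta d(y)$. The constant $\theta\in(0,1)$ is fixed in the next proof, and depends only on $f$ and $\vartheta$.

\begin{lemma}\label{induce}
There is $c_1>0$ with the following property. Let $K\ge1$, and let $(y,r)$ be admissible with $\Phi(y,r)$ small depending on $K$. Then there are $n\geq1$ and an admissible $(y',r')$ with
\[
P^nU_{B(y,r)}\ge c_1U_{B(y',r')},\qquad \Phi(y',r')\ge c_1K\,\Phi(y,r).
\]
Moreover $n\le C_t\sigma^{-t}$ for each $t\in(0,1]$.
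\end{lemma}

\begin{proof}
All implicit constants are independent of $K$. Put $\eta=K\Phi(y,r)$ and $u_i=s_iw_i$. Let $n$ be the first positive time at which
\[
\Delta_n\le\eta\qquad\text{or}\qquad \Delta_nu_n^{2\ell}\ge\theta^{2\ell}\eta .
\]
For $1\le i<n$ we have $\Delta_i>\eta$ and $u_i<\theta(\eta/\Delta_i)^{1/(2\ell)}$. Lemma \ref{det}(b) and a geometric sum give
\[
\sum_{1\le i<n}u_i^t\le C_t\theta^t .
\]
Since $u_i\ge\sigma/d_i\ge\sigma$ for $i\geq1$, the time $n$ is finite and satisfies the stated bound. Taking $t=1$ and using $u_0\le\theta$, we can fix $\theta$ so that $\sum_{i<n}u_i\le\theta_0$.

Put $\varrho=s_nD_n$, and let $J$ be given by Lemma \ref{BVgap}. As $\cC$ is finite, there is an admissible $(y',r')$ with $B(y',r')\subset J$ and $r'\asymp\varrho$. This gives the first inequality. For the second we distinguish two cases.

If $\varrho<d_n/(2C_0)$, then $d(y')\asymp d_n$ and $\Delta(y')\asymp\Delta_n$. Also $\Delta_n>\eta$, since otherwise Lemma \ref{det}(c) would give $\varrho\ge rD_n\ge d_n$. So $\Phi(y',r')\asymp\Delta_nu_n^{2\ell}\gtrsim\eta$.

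If $\varrho\ge d_n/(2C_0)$, then $d(y')\asymp\varrho$, and $\Phi(y',r')\asymp\Delta(y')\asymp\varrho^{\ell_n}$. When $\Delta_n\le\eta$, Lemma \ref{det}(c) gives $\varrho^{\ell_n}\ge\eta$. Otherwise $\varrho^{\ell_n}\gtrsim\Delta_n>\eta$.
\end{proof}

We can now prove the proposition. By Hypothesis \ref{H3}, for every $x\in I$ we have $P\delta_x\gtrsim U_{B(y,r)}$ for some admissible pair with $r\asymp\sigma$. For this pair $\Phi(y,r)\gtrsim\sigma^{3\ell}$.

Fix a large $K$, and apply Lemma \ref{induce} repeatedly until $\Phi$ exceeds the smallness threshold attached to $K$. The number of steps is at most
\[
1+\frac{\log(C\sigma^{-3\ell})}{\log(c_1K)} .
\]
Each step keeps a fraction $c_1$ of the mass, and $c_1$ does not depend on $K$. So if $K$ is large in terms of $\eps$, the final mass is at least $4\sigma^\eps$ for small $\sigma$. With $t=\min(1,\eps/2)$, the total time is $O(\sigma^{-t}\log(1/\sigma))\le\sigma^{-\eps}$. Finally $\Phi(y,r)\lesssim r$, so the length of the last interval is bounded below in terms of $K$. This proves Proposition \ref{growth} and completes the proof of Theorem \ref{thm2}. \qed

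\end{document}
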